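\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\gh}{\widehat{\mathfrak{g}}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\gn}{\mathfrak{n}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PA}{\mathcal{A}}
\newcommand{\PB}{\mathcal{B}}
\newcommand{\PC}{\mathcal{C}}
\newcommand{\PR}{\mathcal{R}}
\newcommand{\KR}{\mathsf{KR}}
\newcommand{\St}{\mathsf{St}}
\newcommand{\pr}{\operatorname{\mathsf{pr}}}

\title{$Z$-operator bases of Kanade-Russell type at infinitely many levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct explicit $Z$-operator bases of the vacuum spaces for six families of standard modules of type $D^{(3)}_4$.
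The levels are $7n-6$, $8n-6$ and $9n-6$, where $n$ is any power of a prime $p\geq 5$, and the bases are parameterized by 2-color partitions.
At level 3 they are Tsuchioka's $Z$-monomials for the Kanade-Russell partitions.
The proof, by reduction modulo $p$, also gives bases at infinitely many levels in every twisted or untwisted affine type $ADE$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Kanade-Russell identities modulo 9}
For $1\leq a\leq 3$, let $\KR_a$ be the set of partitions $\lambda=(\lambda_1\geq\lambda_2\geq\cdots)$ with all parts at least $a$ such that
\begin{align*}
\lambda_j-\lambda_{j+2}\geq 3,\qquad
\lambda_j-\lambda_{j+1}\leq 1\ \Longrightarrow\ \lambda_j+\lambda_{j+1}\in 3\mathbb{Z}
\end{align*}
whenever these parts exist. Put $(a_1,\dots,a_k;q)_\infty=\prod_{i}\prod_{j\geq0}(1-a_iq^j)$.
The following identities were conjectured by Kanade-Russell~\cite{KR} and turned into double sum identities by Kur\c{s}ung\"oz~\cite{Kur}.
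Mizuno and Xia proved them independently in 2026.

\begin{Thm}[{\cite{Miz,Xia}}]\label{kr}
For $1\leq a\leq 3$, we have
\begin{align*}
\sum_{\lambda\in\KR_a}q^{|\lambda|}=\frac{1}{(q^{2^{a-1}},q^3,q^6,q^{9-2^{a-1}};q^9)_\infty}.
\end{align*}
\end{Thm}

Let $V(\Lambda)$ be a standard module with highest weight vector $v_\Lambda$, and let $\Omega_\Lambda$ be its vacuum space for the principal Heisenberg subalgebra.
In type $D^{(3)}_4$, the fundamental weights $\Lambda_0,\Lambda_1,\Lambda_2$ have levels $1,2,3$, and
the three products above are the characters of $\Omega_\Lambda$ for $\Lambda=\Lambda_0+\Lambda_1$, $3\Lambda_0$, $\Lambda_2$.
Tsuchioka~\cite[Theorem 1.3]{Tsu} proved that these spaces are spanned by the monomials
\begin{align*}
Z_{-\lambda_1}(\beta_1)\cdots Z_{-\lambda_l}(\beta_1)v_\Lambda\qquad((\lambda_1,\dots,\lambda_l)\in\KR_a)
\end{align*}
in the Lepowsky-Wilson $Z$-operators. By Theorem \ref{kr}, they are now known to be bases.
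Our purpose is to go beyond level 3.

\subsection{The main result}\label{intromain}
Let $\rho$ be the sum of the fundamental weights and put
\begin{align*}
\Lambda[n]=n(\Lambda+\rho)-\rho.
\end{align*}
An $\ell$-color partition $\lambda$ is determined by the multiplicities $m_{c,j}(\lambda)$ of the part $j$ in the color $c\in\{1,\dots,\ell\}$.
We give the color 1 to all parts of an ordinary partition.

\begin{Def}
For a set $\PC$ of $\ell$-color partitions, $\PC[n]$ is the set of $\ell$-color partitions $\lambda$ such that
the partition with multiplicities $\lfloor m_{c,j}(\lambda)/n\rfloor$ belongs to $\PC$.
\end{Def}

Besides $Z_i(\beta)=Z^{(1)}_i(\beta)$, we use the $Z$-operators $Z^{(d)}_i(\beta)$ of charge $d$.
They are the coefficients of a regularized $d$-th divided power of $Z(\beta,\zeta)$ (see \S\ref{higher}, and \cite{KP,MP} for type $A^{(1)}_1$).
Suppose that $\mu$ has parts $j_1\geq\dots\geq j_l$ of colors $c_1,\dots,c_l$, with equal parts sorted by color. We put
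\begin{align*}
Z^{(d)}_\mu=Z^{(d)}_{-dj_1}(\beta_{c_1})\cdots Z^{(d)}_{-dj_l}(\beta_{c_l}).
\end{align*}
Let $n=p^\kappa$ with $p$ prime and $\kappa\geq0$. There is a unique expansion
$m_{c,j}(\lambda)=\sum_{i=0}^{\kappa}p^i\,m_{c,j}(\lambda^{(i)})$ with $m_{c,j}(\lambda^{(i)})<p$ for $i<\kappa$, and we define
\begin{align*}
Z_{\lambda,n}=Z^{(1)}_{\lambda^{(0)}}Z^{(p)}_{\lambda^{(1)}}\cdots Z^{(p^\kappa)}_{\lambda^{(\kappa)}}.
\end{align*}
This operator raises the degree by $|\lambda|$.

\begin{Thm}\label{main}
In type $D^{(3)}_4$, take $\ell=2$ and $\beta_1,\beta_2$ as in \S\ref{d43}. Let $\Lambda$ and $\PC$ be as follows.
\begin{center}
\begin{tabular}{c|c|c|c|c|c}
$\Lambda$ & $\Lambda_0$ & $2\Lambda_0$ or $\Lambda_1$ & $\Lambda_0+\Lambda_1$ & $3\Lambda_0$ & $\Lambda_2$\\ \hline
$\PC$ & $\{\emptyset\}$ & partitions into distinct even parts & $\KR_1$ & $\KR_2$ & $\KR_3$
\end{tabular}
\end{center}
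For every prime $p\geq 5$ and every $n=p^\kappa$ with $\kappa\geq0$, the vectors
\begin{align*}
Z_{\lambda,n}v_{\Lambda[n]}\qquad(\lambda\in\PC[n])
\end{align*}
form a basis of $\Omega_{\Lambda[n]}$.
\end{Thm}

If $\Lambda$ has level $k$, then $\Lambda[n]$ has level $(k+6)n-6$.
Thus each of the three Kanade-Russell bases is the member $n=1$ of an infinite family with levels $9n-6$.
The new cases are those with $n>1$. We know of no earlier $Z$-operator basis in type $D^{(3)}_4$ above level 3.

\begin{Ex}
For $\Lambda=3\Lambda_0$, the weight $\Lambda[5]=19\Lambda_0+4\Lambda_1+4\Lambda_2$ has level 39.
Let $\lambda$ consist of eleven parts 3 of color 1 and two parts 1 of color 2.
Since $(3,3)\in\KR_2$, we have $\lambda\in\KR_2[5]$, and
$Z_{\lambda,5}=Z_{-3}(\beta_1)Z_{-1}(\beta_2)^2Z^{(5)}_{-15}(\beta_1)^2$.
\end{Ex}

Theorem \ref{main} falls short of a basis for every standard module of type $D^{(3)}_4$.
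For instance, it says nothing about level 4, or about $n=2,3$.
Also, the character of $\Omega_{\Lambda[n]}$ follows at once from that of $\Omega_\Lambda$ (see \eqref{chardil}), so it is the bases that are new and not the $q$-series identities.

We do not derive any relation among the $Z$-operators at the high levels.
Instead, we reduce $V(\Lambda[p])$ modulo $p$, where it becomes the tensor product of the Steinberg module and a Frobenius twist of $V(\Lambda)$.
For reductive groups this factorization is due to Andersen and Haboush (see \cite[II.3.19]{Jan}); for affine Steinberg modules see \cite{Mat}.
The operators of charge $pd$ then act on the twisted factor, to leading order, like those of charge $d$.
This needs two integrality statements.
One is a principal-picture version of results on integral forms in \cite{Gar,McR,Mit}.
The other is that Tsuchioka's straightening~\cite[\S4]{Tsu} survives modulo $p$.
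We prove both below. The spanning part of Theorem \ref{main} does not use Theorem \ref{kr}.

\subsection{An analog for the other types}
For $A^{(1)}_1$, bases of the vacuum spaces are known at all levels~\cite{KP,LW1,LW2,MP}.
Much of the later work concerns a fixed small level, such as \cite{BKP,Cap,TX} (resp. \cite{Nan,TT}) for $A^{(2)}_2$ at level 3 (resp. 4).
For a diagram with $\ell+1$ vertices, one expects bases parameterized by $\ell$-color partitions (see \cite[\S1.4]{Tsu}).
We obtain such bases at infinitely many levels, the exceptional types included.

\begin{Thm}\label{general}
Let $X^{(r)}_N$ be an affine Dynkin diagram with $\ell+1$ vertices, where $X_N$ is of type $ADE$, and let $V(\Lambda_0)$ be the basic representation of \S\ref{basic}.
For all but finitely many primes $p$ and all $n=p^\kappa$, the vectors $Z_{\lambda,n}v_{\Lambda_0[n]}$ form a basis of $\Omega_{\Lambda_0[n]}$,
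where $\lambda$ runs over the $\ell$-color partitions with all multiplicities less than $n$.
\end{Thm}

For $n=p$, only the ordinary $Z$-operators occur in Theorem \ref{general}.

\medskip

\noindent{\bf Organization of the paper.}
The operators are introduced in \S\ref{zop}, and their reduction modulo $p$ is studied in \S\ref{modp}.
In \S\ref{rel}, we derive integral relations at levels 2 and 3 of type $D^{(3)}_4$.
Theorems \ref{main} and \ref{general} are proven in \S\ref{proofs}.

\section{The $Z$-operators}\label{zop}
In \S\ref{zop} and \S\ref{modp}, $X^{(r)}_N$ is as in Theorem \ref{general}.
We use the realization of \cite{Fig,LW1} with the conventions of \cite[\S2]{Tsu}.

\subsection{The principal realization}
Let $Q$ be the root lattice of $X_N$, with roots $\Phi=\{\beta\in Q\mid\langle\beta,\beta\rangle=2\}$, and put $\ga=\mathbb{C}\otimes Q$.
Let $\nu$ be the twisted Coxeter automorphism, $m$ its order and $\omega$ a primitive $m$-th root of unity.
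The map $\nu$ fixes no non-zero vector, and $\Phi$ consists of $\ell$ orbits of size $m$. We fix representatives $\beta_1,\dots,\beta_\ell$.

The simple Lie algebra of type $X_N$ is $\g=\ga\oplus\bigoplus_{\beta\in\Phi}\mathbb{C}x_\beta$. Its non-zero brackets are
\begin{align*}
[\gamma,x_\beta]=\langle\gamma,\beta\rangle x_\beta,\quad
[x_\beta,x_{-\beta}]=\varepsilon(-\beta,\beta)\beta,\quad
[x_\beta,x_{\beta'}]=\varepsilon(\beta,\beta')x_{\beta+\beta'}
\end{align*}
for $\gamma\in\ga$ and $\langle\beta,\beta'\rangle=-1$, where $\varepsilon(\beta,\beta')=\prod_{j=1}^{m-1}(1-\omega^{-j})^{\langle\nu^j\beta,\beta'\rangle}$.
The invariant form has $\langle x_\beta,x_{-\beta}\rangle=\varepsilon(\beta,-\beta)$, and $\nu$ acts by $x_\beta\mapsto x_{\nu\beta}$.
Let $\pr_i$ be the projection onto the $\omega^i$-eigenspace $\g_{(i)}$. Then
\begin{align*}
\gh=\bigoplus_{i\in\mathbb{Z}}\g_{(i)}\otimes t^i\oplus\mathbb{C}\mathsf{c},\qquad
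[y\otimes t^i,z\otimes t^j]=[y,z]\otimes t^{i+j}+\frac{i}{m}\delta_{i+j,0}\langle y,z\rangle\mathsf{c}
\end{align*}
is the derived affine algebra of type $X^{(r)}_N$ with its principal gradation.
We denote its Chevalley generators by $e_i,f_i,h_i$ and its dual Coxeter number by $h^\vee$.
Weights are taken modulo the null root.

Put $\gamma(i)=\pr_i(\gamma)\otimes t^i$ for $\gamma\in\ga$, and $X_i(\beta)=\pr_i(x_\beta)\otimes t^i$.
Let $\ga_\pm$ be the span of the $\gamma(i)$ with $\pm i>0$, and let $\gn=\bigoplus_{i<0}\g_{(i)}\otimes t^i$.
The $X_{-j}(\beta_c)$ with $j\geq1$ form a basis of $\gn$ modulo $\ga_-$.
We grade $V(\Lambda)$ so that $v_\Lambda$ has degree 0 and $X_{-j}(\beta)$ has degree $j$.
For positive level, the space $\Omega_\Lambda$ of vectors killed by $\ga_+$ satisfies
\begin{align}\label{free}
V(\Lambda)\cong U(\ga_-)\otimes\Omega_\Lambda.
\end{align}

Let $N_\Lambda(q)=\sum_{\sigma}\operatorname{sgn}(\sigma)q^{\operatorname{ht}(\Lambda+\rho-\sigma(\Lambda+\rho))}$, summed over the Weyl group.
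The Weyl-Kac formula gives $\chi(V(\Lambda))=N_\Lambda/N_0$ and $\chi(\Omega_\Lambda)=N_\Lambda/(q;q)^\ell_\infty$.
Since $N_{\Lambda[n]}(q)=N_\Lambda(q^n)$, we have
\begin{align}
\chi(V(\Lambda[n]))(q)&=\chi(V((n-1)\rho))(q)\cdot\chi(V(\Lambda))(q^n),\label{charV}\\
\chi(\Omega_{\Lambda[n]})(q)&=\frac{(q^n;q^n)^\ell_\infty}{(q;q)^\ell_\infty}\cdot\chi(\Omega_\Lambda)(q^n).\label{chardil}
\end{align}

\subsection{The operators of higher charge}\label{higher}
For $\beta\in\Phi$ and $\gamma,\gamma'\in\ga$, put
\begin{gather*}
X(\beta,\zeta)=\sum_{i\in\mathbb{Z}}X_i(\beta)\zeta^i,\qquad
E^\pm(\gamma,\zeta)=\exp\Big(m\sum_{\pm j>0}\frac{\gamma(j)}{j}\zeta^j\Big),\\
P_{\gamma,\gamma'}(x)=\prod_{j=0}^{m-1}(1-\omega^{-j}x)^{\langle\nu^j\gamma,\gamma'\rangle}.
\end{gather*}
The polynomial $\pi(\zeta_1,\zeta_2)=(\zeta_1^m-\zeta_2^m)^2/(\zeta_1-\zeta_2)^2$ annihilates $[X(\beta,\zeta_1),X(\beta,\zeta_2)]$.
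Hence $\prod_{a<b}\pi(\zeta_a,\zeta_b)\cdot X(\beta,\zeta_1)\cdots X(\beta,\zeta_d)$ is symmetric, and on a standard module it can be evaluated at $\zeta_1=\dots=\zeta_d=\zeta$.
We divide the value by $d!\,\pi(\zeta,\zeta)^{d(d-1)/2}$ and call the result $X^{(d)}(\beta,\zeta)=\sum_iX^{(d)}_i(\beta)\zeta^i$.
In particular, $X^{(0)}_i(\beta)=\delta_{i,0}$.
At level $k$, one has $X^{(d)}(\beta,\zeta)=0$ for $d>k$ (see \cite{Li}; for $D^{(3)}_4$ this also follows from \S\ref{basic}).

We call the following three series the \emph{group-like series}:
\begin{align}\label{gl}
\sum_{d\geq0}s^dX^{(d)}(\beta,\zeta),\qquad E^\pm(\beta,\zeta),\qquad \exp(sf_i).
\end{align}
Each such series $g$ commutes with module homomorphisms and acts on tensor products by $g\otimes g$.

At level $k>0$, define
\begin{align*}
Z^{(d)}(\beta,\zeta)=\sum_{i\in\mathbb{Z}}Z^{(d)}_i(\beta)\zeta^i=E^-(d\beta/k,\zeta)X^{(d)}(\beta,\zeta)E^+(d\beta/k,\zeta).
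\end{align*}
These operators commute with $\ga_\pm$, so they preserve $\Omega_\Lambda$. With $x=\zeta_1/\zeta_2$, we have
\begin{align*}
E^+(\gamma,\zeta_1)E^-(\gamma',\zeta_2)&=P_{\gamma,\gamma'}(x)^{k}E^-(\gamma',\zeta_2)E^+(\gamma,\zeta_1),\\
E^+(\gamma,\zeta_1)X^{(d)}(\beta,\zeta_2)&=P_{\gamma,\beta}(x)^{-d}X^{(d)}(\beta,\zeta_2)E^+(\gamma,\zeta_1),\\
X^{(d)}(\beta,\zeta_1)E^-(\gamma,\zeta_2)&=P_{\beta,\gamma}(x)^{-d}E^-(\gamma,\zeta_2)X^{(d)}(\beta,\zeta_1).
\end{align*}
Therefore, for roots $\gamma_1,\dots,\gamma_l$ and with the factors ordered by increasing $a$,
\begin{multline}\label{ZX}
\prod_{a}Z^{(d_a)}(\gamma_a,\zeta_a)\,v_\Lambda\\
=\prod_{a<b}P_{\gamma_a,\gamma_b}(\zeta_a/\zeta_b)^{-d_ad_b/k}\prod_aE^-(d_a\gamma_a/k,\zeta_a)\prod_aX^{(d_a)}(\gamma_a,\zeta_a)\,v_\Lambda.
\end{multline}

\subsection{The basic representation}\label{basic}
The space $V_0=U(\ga_-)$ is a standard module of level 1 under
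\begin{align}\label{vo}
X(\beta,\zeta)=m^{-1}E^-(-\beta,\zeta)E^+(-\beta,\zeta)
\end{align}
(see \cite[Theorem 9.7]{Fig}). We call its highest weight $\Lambda_0$.
Since $P_{\beta,\beta}(1)=0$, we have $X^{(d)}(\beta,\zeta)=0$ on $V_0$ for $d\geq2$.

The top exterior power of the part of $V_0$ of degree at most $j$ is a highest weight line in a tensor power of $V_0$.
It is not killed by $f_i$ if $f_i$ is non-zero on the part of degree $j$.
By tensoring such lines, we fix a highest weight vector $v_\mu$ in a tensor power of $V_0$ with $\mu(h_i)>0$ for all $i$.

In type $D^{(3)}_4$, the parts of degrees $0,1,2$ are spanned by $1$, $f_0\cdot1$ and $f_1f_0\cdot1$, so $j=0,1,2$ give the weights $\Lambda_0,\Lambda_1,\Lambda_2$.
Thus every standard module of level $k$ embeds in $V_0^{\otimes k}$, and we take $\mu=\rho$.

\section{The reduction modulo $p$}\label{modp}

\subsection{Good primes}
Fix a number field $K\subseteq\mathbb{C}$ that contains $\omega$ and over which $\g_{(0)}$ acts diagonally on $\g$.
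Let $\OO$ be the local ring of $K$ at a prime above $p$, with maximal ideal $\gp$ and finite residue field $\FF$.
Put $\ga_\OO=\OO\otimes Q$ and $\g_\OO=\ga_\OO\oplus\bigoplus_\beta\OO x_\beta$.
A subscript $\FF$ means reduction modulo $\gp$.

\begin{Def}
We call $p$ good if it does not divide $6mh^\vee\det(X_N)\prod_i\mu(h_i)$, and $\pr_{\pm1}(\beta)\notin\gp\ga_\OO$ for all $\beta\in\Phi$.
\end{Def}

The $\omega^{\pm1}$-eigenspaces of $\nu$ in $\ga$ contain regular vectors~\cite{Spr}, so $\pr_{\pm1}(\beta)\neq0$.
Hence all but finitely many primes are good. From now on, $p$ is good.

The numbers $1-\omega^j\neq0$, and hence all $\varepsilon(\beta,\beta')$, are units of $\OO$.
So $\g_\OO$ is a Lie algebra with a unimodular invariant form, and it is the direct sum of its $\nu$-eigenspaces.
This defines $\gh_\OO$, $\gn_\OO$ and $\ga_{\pm,\OO}$.

\begin{Lem}\label{lie}
An element of $\g_{(j),\FF}$ that commutes with $\g_{(1),\FF}$, or with $\g_{(-1),\FF}$, is zero.
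The $e_i$ (resp. $f_i$) can be chosen to form a basis of $\g_{(1),\OO}\otimes t$ (resp. $\g_{(-1),\OO}\otimes t^{-1}$). Together with $\mathsf{c}$, they generate $\gh_\OO$.
\end{Lem}

\begin{proof}
Let $y=\gamma+\sum_\beta a_\beta x_\beta\in\g_{(j),\FF}$ commute with $\g_{(\pm1),\FF}$.
Since $\pr_{\mp1}(\beta)\neq0$ in $\ga_\FF$, no root vanishes on $\pr_{\pm1}(\ga_\FF)$. Hence all $a_\beta=0$.
Then $0=[\gamma,\pr_{\pm1}x_\beta]=\langle\gamma,\beta\rangle\pr_{j\pm1}x_\beta$ for all $\beta$, so $\gamma=0$.

The restriction $\bar\alpha_i$ of a simple root to $\g_{(0),\OO}$ takes values in $\OO$, because these values are eigenvalues on a lattice.
By unimodularity, $\bar\alpha_i$ is identified with an element of $\g_{(0),\OO}$.
Its squared length is $2$, $1$, $2/3$ or $1/2$ (see \cite[\S8.3]{Kac}), which is a unit.
Since $p\geq5$, the columns of the Cartan matrix are distinct modulo $p$, and so the $\bar\alpha_i$ are distinct modulo $\gp$.
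Thus $\g_{(\pm1),\OO}$ is a direct sum of root spaces of rank one, and opposite root spaces are perfectly paired.
Rescaling their generators by units gives $e_i$ and $f_i$.

Finally, an element of $\g_{(-j),\FF}$ orthogonal to $[\g_{(\pm1),\FF},\g_{(j\mp1),\FF}]$ commutes with $\g_{(\pm1),\FF}$, so it is zero.
Hence $[\g_{(\pm1),\OO},\g_{(j\mp1),\OO}]=\g_{(j),\OO}$ for all $j$, which proves the last claim.
\end{proof}

\subsection{Summary}
Let $U_\OO$ be the $\OO$-algebra generated by the $f_i^{(j)}=f_i^j/j!$, and let $V_\OO(\Lambda)=U_\OO v_\Lambda$.
This is the usual Weyl lattice in $V(\Lambda)$. It is stable under the $e_i$, and hence under $\gh_\OO$ by Lemma \ref{lie}.
We put $\St=V_\FF((p-1)\rho)$.

Let $\HH\subseteq U(\ga_-)$ be the $\OO$-algebra generated by the coefficients $E^-_{-j}(\beta)$ of $E^-(\beta,\zeta)$ for $\beta\in\Phi$, and let $\HH_+$ be its part of positive degree.
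Taking logarithmic derivatives shows $\ga_{-,\OO}\subseteq\HH$.
If $p\nmid k$, then $\HH$ also contains the coefficients of $E^-(d\beta/k,\zeta)$, because $\binom{d/k}{j}\in\OO$.

For an $\FF$-vector space $M$, the Frobenius twist $M^{[1]}$ consists of symbols $y^{[1]}$ $(y\in M)$, additive in $y$, with $(ay)^{[1]}=a^py^{[1]}$.
The three statements below are proven in \S\ref{pf1}, \S\ref{pf2} and \S\ref{pf3}.

\begin{Thm}\label{modthm}
Let $\Lambda$ be a dominant integral weight.
\begin{enumerate}
\item If $\Lambda(h_i)<p$ for all $i$, then $V_\OO(\Lambda)=U(\gn_\OO)v_\Lambda$. For $y\in\gn_\FF$, the power $y^p\in U_\FF$ belongs to $\gn_\FF$.
\item The coefficients of the group-like series \eqref{gl} preserve $V_\OO(\Lambda)$.
\item There is an isomorphism $V_\FF(\Lambda[p])\cong\St\otimes V_\FF(\Lambda)^{[1]}$ with $v_{\Lambda[p]}\mapsto v_{(p-1)\rho}\otimes v_\Lambda^{[1]}$.
Under it, $\gh_\FF$ acts on the first factor only, and a group-like series $g=\sum g_{d,i}s^d\zeta^i$ acts by
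\begin{align}\label{frob}
g(z\otimes y^{[1]})=gz\otimes\sum_{d,i}(g_{d,i}y)^{[1]}s^{pd}\zeta^{pi}.
\end{align}
\end{enumerate}
\end{Thm}

\subsection{A proof of (1)}\label{pf1}
We have $(\operatorname{ad}f_i)^5=0$ and $p\geq5$, so all $(\operatorname{ad}f_i)^j/j!$ preserve $\gn_\OO$.
If $\Lambda(h_i)<p$, then $f_i^{(j)}v_\Lambda=0$ for $j\geq p$.
By the Leibniz rule, $U(\gn_\OO)v_\Lambda$ is then stable under all $f_i^{(j)}$. This proves the first claim.

For the second, let $\PA$ be the graded $\OO$-dual of the bialgebra $U_\OO$. It is a commutative algebra.
Let $L$ be the tensor power of $V_\OO(\Lambda_0)$ whose span contains $v_\mu$, and scale $v_\mu$ so that $v_\mu\in L\setminus\gp L$.
Fix a homogeneous basis $y_1,y_2,\dots$ of $\gn_\OO$ of weakly increasing degrees.

\begin{Lem}\label{poly}
There are homogeneous linear forms $\xi_j:L\to\OO$ with $\xi_j(y_iv_\mu)=\delta_{ij}$, and $\PA$ is the polynomial ring over $\OO$ in the functions $a_j:u\mapsto\xi_j(uv_\mu)$.
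\end{Lem}

\begin{proof}
Suppose that a non-zero homogeneous $y\in\gn_\FF$ kills $v_\mu\in L_\FF$, and take one of least degree.
Then every $[e_i,y]$ kills $v_\mu$.
If $y$ has degree 1, this contradicts $p\nmid\mu(h_i)$.
Otherwise all $[e_i,y]$ vanish by minimality, which contradicts Lemma \ref{lie}.
So the $y_iv_\mu$ are linearly independent modulo $\gp$, and the $\xi_j$ exist.

The rest is the classical argument for reduced Hopf algebras.
Evaluation at $\exp(t_1f_{i_1})\cdots\exp(t_lf_{i_l})$ is a ring homomorphism $\PA_\FF\to\FF[t_1,\dots,t_l]$.
These homomorphisms have no common kernel, so $\PA_\FF$ is reduced.

Suppose $R(a_1,\dots,a_h)=0$ in $\PA_\FF$ for a non-zero weighted homogeneous polynomial $R$ of least degree.
The maps $(D_ia)(u)=a(y_iu)$ are derivations, and the matrix $(D_ia_j)_{i,j\leq h}$ is unitriangular for reasons of degree.
Hence $(\partial_jR)(a_1,\dots,a_h)=0$ for all $j$, and $\partial_jR=0$ by minimality.
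So $R=R_1^p$, and $R_1(a_1,\dots,a_h)=0$ because $\PA_\FF$ is reduced. This is a contradiction.

Thus the $a_j$ are algebraically independent in $\PA_\FF$.
By the Poincar\'e-Birkhoff-Witt theorem over $K$, the algebra that they generate has the same graded dimension as $\PA_\FF$.
Nakayama's lemma finishes the proof.
\end{proof}

By Lemma \ref{poly}, the $y_i$ form a basis of the space of primitive elements of $U_\FF$.
The $p$-th power of a primitive element is primitive, which proves the second claim.

\subsection{A proof of (2)}\label{pf2}
First let $\Lambda=\Lambda_0$.
The lattice $\HH\subseteq V_0$ is preserved by $E^\pm(\beta,\zeta)$, because $P_{\beta,\beta'}\in1+x\OO[[x]]$.
So it is preserved by $\ga_{\pm,\OO}$ and, in view of \eqref{vo}, by $X(\beta,\zeta)$. By (1), it contains $V_\OO(\Lambda_0)$.
Conversely,
\begin{align*}
\prod_{a=1}^lE^-(-\gamma_a,\zeta_a)\cdot1=m^l\prod_{a<b}P_{\gamma_a,\gamma_b}(\zeta_a/\zeta_b)^{-1}\prod_{a=1}^lX(\gamma_a,\zeta_a)\cdot1
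\end{align*}
for roots $\gamma_a$. Hence
\begin{align}\label{fock}
V_\OO(\Lambda_0)=\HH v_{\Lambda_0}.
\end{align}
So the group-like series preserve $V_\OO(\Lambda_0)$, and therefore also $L$.

Now let $g$ be a group-like series with $\zeta=1$, and fix $i_1,\dots,i_l$. For every $\Lambda$, put
\begin{align*}
z_\Lambda=g\exp(t_1f_{i_1})\cdots\exp(t_lf_{i_l})v_\Lambda.
\end{align*}
Each homogeneous component of $z_\Lambda$ is a polynomial in $s,t_1,\dots,t_l$ over the $K$-form $V_K(\Lambda)$.
We must show that its coefficients lie in $V_\OO(\Lambda)$.

Under the embedding $V(\Lambda+\Lambda')\subseteq V(\Lambda)\otimes V(\Lambda')$, we have $z_{\Lambda+\Lambda'}=z_\Lambda\otimes z_{\Lambda'}$.
So the coefficient $\tau_\Lambda$ of $v_\Lambda$ in $z_\Lambda$ satisfies $\tau_{\Lambda+\Lambda'}=\tau_\Lambda\tau_{\Lambda'}$.
Let $\operatorname{val}$ be the Gauss valuation of $K(s,t_1,\dots,t_l)$ at $\gp$.
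Each $\tau_{\Lambda_i}$ is a polynomial with constant term 1, so $\operatorname{val}(\tau_{\Lambda_i})\leq0$.
On the other hand, $z_\mu$ has coefficients in $L$, so $\operatorname{val}(\tau_\mu)\geq0$.
Since all $\mu(h_i)$ are positive, $\operatorname{val}(\tau_\Lambda)=0$ for every $\Lambda$.

Embed the graded dual $V_K(\Lambda)^*$ in $K\otimes\PA$ by $\xi\mapsto(u\mapsto\xi(uv_\Lambda))$.
These subspaces exhaust $K\otimes\PA$, and the multiplication is dual to the embeddings above.
Hence $\operatorname{ev}(\xi)=\xi(z_\Lambda)/\tau_\Lambda$ does not depend on $\Lambda$ and defines an algebra homomorphism on $K\otimes\PA$.
The values $\operatorname{ev}(a_j)=\xi_j(z_\mu)/\tau_\mu$ have non-negative valuation. By Lemma \ref{poly}, so do all values on $\PA$.

If $\xi\in V_K(\Lambda)^*$ is integral on $V_\OO(\Lambda)$, then $\xi\in\PA$.
So the polynomial $\xi(z_\Lambda)=\tau_\Lambda\operatorname{ev}(\xi)$ has coefficients in $\OO$, as required.

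\subsection{A proof of (3)}\label{pf3}
Put $M=V_\FF(\Lambda)$ and let $\sigma$ permute the factors of $M^{\otimes p}$ cyclically.
The map $y^{[1]}\mapsto y^{\otimes p}$ is an isomorphism
\begin{align*}
M^{[1]}\cong(M^{\otimes p})^\sigma/(1+\sigma+\dots+\sigma^{p-1})M^{\otimes p},
\end{align*}
as one sees on a basis of tensors.
On this quotient $\gh_\FF$ acts by zero, and $g^{\otimes p}$ sends $y^{\otimes p}$ to $\sum(g_{d,i}y)^{\otimes p}s^{pd}\zeta^{pi}$.

The embedding $V(\Lambda[p])\subseteq V((p-1)\rho)\otimes V(\Lambda)^{\otimes p}$ has $\sigma$-invariant image and maps the Weyl lattice into the tensor product of the Weyl lattices.
It therefore induces a map $V_\FF(\Lambda[p])\to\St\otimes M^{[1]}$ that is compatible with the stated actions.

By (1), $\gn_\FF$ generates $\St$ from its highest weight vector, so the image contains $\St\otimes v_\Lambda^{[1]}$.
Moreover, $f_i^{(pj)}(z\otimes y^{[1]})$ equals $z\otimes(f_i^{(j)}y)^{[1]}$ plus terms of lower degree in the second factor.
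Induction on that degree shows that the map is surjective. By \eqref{charV}, it is bijective.

\section{The generalized (anti)commutation relations over $\OO$}\label{rel}

\subsection{The affine type $D^{(3)}_4$}\label{d43}
We take $\nu,\beta_1,\beta_2$ as in \cite[\S3]{Tsu}. Then $m=12$, $h^\vee=6$, $\nu^4-\nu^2+1=0$ and
\begin{gather*}
(\langle\nu^j\beta_1,\beta_1\rangle)_{0\leq j\leq6}=(2,1,1,0,-1,-1,-2),\\
\beta_1+\nu^{\pm4}\beta_1=\nu^{\pm2}\beta_1,\qquad\beta_1+\nu^5\beta_1=\nu^9\beta_2,\qquad\beta_1+\nu^7\beta_1=\nu^4\beta_2.
\end{gather*}
Since $1+\nu^5$ is a unit of $\mathbb{Z}[\nu]\cong\mathbb{Z}[\omega]$, every root generates $Q$ over $\mathbb{Z}[\nu]$.
Hence $\pr_{\pm1}(\beta)$ generates the non-zero direct summand $\pr_{\pm1}(\ga_\OO)$ of $\ga_\OO$, and \emph{every prime $p\geq5$ is good}.

For $\Lambda$ of level $k$, put $a=\Lambda(h_2)+1$ and $b=\Lambda(h_1)+1$. Lepowsky's numerator formula (see \cite[\S10.9]{Kac}) reads
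\begin{align*}
N_\Lambda(q)=(q^{k+6};q^{k+6})^2_\infty\prod_{j}(q^j,q^{k+6-j};q^{k+6})_\infty,
\end{align*}
where $j$ runs through the list $a,b,a+b,2a+b,3a+b,3a+2b$.
So $\chi(\Omega_\Lambda)$ is $1$ at level 1, is $1/(q^2;q^4)_\infty=(-q^2;q^2)_\infty$ at level 2, and is a product of Theorem \ref{kr} at level 3.
Thus, for each pair $(\Lambda,\PC)$ in Theorem \ref{main},
\begin{align}\label{basechar}
\chi(\Omega_\Lambda)=\sum_{\lambda\in\PC}q^{|\lambda|}.
\end{align}

\subsection{Summary}
Write $Z_i=Z_i(\beta_1)$, $Z(\zeta)=\sum_iZ_i\zeta^i$ and $\theta=\omega+\omega^{-1}$, so that $\theta^2=3$.
In the next statement, $\equiv$ denotes congruence modulo $\OO Z_{A+B}+\OO\delta_{A+B,0}$.
Part (2) is a variant of the four relations in \cite[\S3]{Tsu}, arranged so that $\beta_2$ does not occur.

\begin{Thm}\label{relthm}
For $k=2,3$, there are $\eta_j\in\OO$ with $\eta_0=1$ such that the operators $H_{A,B}=\sum_{j\geq0}\eta_jZ_{A-j}Z_{B+j}$ on $V_0^{\otimes k}$ have the following properties.
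\begin{enumerate}
\item If $k=2$, then $Z_i=0$ for odd $i$, and $H_{A,B}+H_{B,A}\equiv0$.
\item If $k=3$, then $\eta_1=\theta/3$ and $H_{A,B}-H_{B,A}\equiv0$. Moreover, for $A+B\notin3\mathbb{Z}$,
\begin{align}\label{tri}
\sum_{j\geq0}\omega^{2j}H_{A-j,B+j}+\sum_{j\geq1}\omega^{-2j}H_{B-j,A+j}\equiv0.
\end{align}
\end{enumerate}
\end{Thm}

\subsection{Auxiliary expansions}\label{aux}
By \eqref{vo}, we have $mZ(\zeta)=\sum_{a=1}^kY_a(\zeta)$, where
\begin{align*}
Y_a(\zeta)=\bigotimes_{b=1}^kE^-(\gamma_{ab},\zeta)E^+(\gamma_{ab},\zeta),\qquad\gamma_{ab}=(1/k-\delta_{ab})\beta_1.
\end{align*}
Let $I(\zeta_1,\zeta_2)$ (resp. $J(\zeta_1,\zeta_2)$) be the sum of the normally ordered products of $Y_a(\zeta_1)$ and $Y_b(\zeta_2)$ over $a=b$ (resp. $a\neq b$).
Both are symmetric in $\zeta_1,\zeta_2$. With $x=\zeta_1/\zeta_2$ and $P=P_{\beta_1,\beta_1}$, we have
\begin{gather*}
m^2P(x)^{1/k}Z(\zeta_1)Z(\zeta_2)=P(x)I+J,\\
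P(x)=\frac{(1-x)^2(1-\theta x+x^2)(1-x+x^2)}{(1+x)^2(1+\theta x+x^2)(1+x+x^2)}.
\end{gather*}
As a rational function, $P$ is invariant under $x\mapsto1/x$.
Put $D_1=\zeta_1\partial/\partial\zeta_1$. From $E^\pm(\gamma,\omega\zeta)=E^\pm(\nu\gamma,\zeta)$ and $\sum_a\gamma_{ab}=0$, we get
\begin{align}\label{Ival}
I(\omega^{\pm4}\zeta,\zeta)=mZ(\omega^{\pm2}\zeta),\qquad I(-\zeta,\zeta)=k,\qquad(D_1I)(-\zeta,\zeta)=0.
\end{align}

For a rational function $f$, let $f^+$ (resp. $f^-$) be its expansion in $x$ (resp. $x^{-1}$).
Suppose that $f\in(1-x^{12})^{-2}\OO[x]$.
Differences of distinct 12th roots of unity are units, so $f$ has a partial fraction decomposition over $\OO$.
Hence $f^+-f^-$ is an $\OO$-combination of the series $\sum_{i\in\mathbb{Z}}(x/x_0)^i$ for the poles $x_0$ and $\sum_{i\in\mathbb{Z}}i(x/x_0)^i$ for the double poles $x_0$.
It follows that the coefficient of $\zeta_1^A\zeta_2^B$ in $(f^+-f^-)I$ is an $\OO$-combination of the coefficients of $\zeta^{A+B}$ in $I(x_0\zeta,\zeta)$ and, for double poles, in $(D_1I)(x_0\zeta,\zeta)$.
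The same holds for $J$.

In each case below we choose a rational function $\phi$ and put $\sum_j\eta_jx^j=\phi^+P^{1/k}$, which lies in $1+x\OO[[x]]$. Then
\begin{align*}
H(\zeta_1,\zeta_2):=\sum_{A,B}H_{A,B}\zeta_1^A\zeta_2^B=m^{-2}\big((\phi P)^+I+\phi^+J\big).
\end{align*}

\subsection{A proof of the relations at level 2}
Here $Y_2(\zeta)=Y_1(-\zeta)$. So $Z(\zeta)$ is even and $J(\zeta_1,\zeta_2)=I(-\zeta_1,\zeta_2)$. Take
\begin{align*}
\phi(x)=\frac{(1+x)(1+\theta x+x^2)}{(1-x)(1-x+x^2)}.
\end{align*}
Then $\phi(1/x)=-\phi(x)$ and $(\phi P)(x)=\phi(-x)$. Hence
\begin{align*}
m^2\big(H(\zeta_1,\zeta_2)+H(\zeta_2,\zeta_1)\big)=\big((\phi P)^+-(\phi P)^-\big)I+(\phi^+-\phi^-)J.
\end{align*}
The poles of $\phi P$ are $-1$ and $\omega^{\pm4}$, those of $\phi$ are their negatives, and all are simple.
Now \eqref{Ival} gives the claim.

\subsection{A proof of the relations at level 3}
Here $J(\zeta,\zeta)=2mZ(-\zeta)$. By symmetry, $(D_1J)(\zeta,\zeta)=m\zeta\frac{d}{d\zeta}Z(-\zeta)$. Take
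\begin{align*}
\phi(x)=\frac{1+\theta x+x^2}{(1-x)^2},\qquad\textrm{so that}\qquad
\phi P=\frac{(1-\theta x+x^2)(1-x+x^2)}{(1+x)^2(1+x+x^2)}.
\end{align*}
Then $\eta_1=(\theta+2)-(6+2\theta)/3=\theta/3$.
Since $\phi(1/x)=\phi(x)$, we have $m^2H(\zeta_2,\zeta_1)=(\phi P)^-I+\phi^-J$.
The values of $I$ and $J$ needed at the poles have all been listed, and $H_{A,B}-H_{B,A}\equiv0$ follows.

Next, let $\psi=1/(1-\omega^2x)$. The left-hand side of \eqref{tri} is the coefficient of $\zeta_1^A\zeta_2^B$ in
$\psi^+H(\zeta_1,\zeta_2)-\psi^-H(\zeta_2,\zeta_1)$.
Since $\phi P$ vanishes at $\omega^{-2}$, the only new term is $J(\omega^{-2}\zeta,\zeta)$.
We treat it as in \cite{TX,Tsu}.
It is the sum of $\bigotimes_{b}E^-(\gamma_b,\zeta)E^+(\gamma_b,\zeta)$ over the six orderings $(\gamma_1,\gamma_2,\gamma_3)$ of
\begin{align*}
(1-2\nu^{-2})\beta_1/3,\qquad(\nu^{-2}-2)\beta_1/3,\qquad(1+\nu^{-2})\beta_1/3.
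\end{align*}
The map $\nu^4$ permutes these three vectors. So the sum is invariant under $\zeta\mapsto\omega^4\zeta$, and its coefficient of $\zeta^{A+B}$ vanishes for $A+B\notin3\mathbb{Z}$.
This proves \eqref{tri}.

\section{A proof of Theorems \ref{main} and \ref{general}}\label{proofs}

\subsection{A synopsis}
A \emph{word} $w$ is a finite sequence of letters $(d_a,c_a,i_a)$, $1\leq a\leq l$, each with a charge $d_a\geq0$, a color $c_a$ and a mode $i_a\in\mathbb{Z}$. We put
\begin{align*}
X_w=X^{(d_1)}_{i_1}(\beta_{c_1})\cdots X^{(d_l)}_{i_l}(\beta_{c_l}),
\end{align*}
and define $Z_w$ in the same way.
The \emph{tails} of $w$ are $\mathsf{t}_a(w)=i_a+\dots+i_l$, and its degree is $|w|=-(i_1+\dots+i_l)$.
If some tail is positive, then $X_w$ and $Z_w$ kill $v_\Lambda$.

A word is \emph{plain} if all its charges are 1.
A colored partition is identified with the plain word whose modes are the negatives of its parts, ordered as in \S\ref{intromain}.
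Let $\PR$ be the set of $\ell$-color partitions with all multiplicities less than $p$.
Finally, $pw$ is obtained from $w$ by multiplying all charges and modes by $p$.

\begin{Def}
We write $w'\geq w$ if $w'$ and $w$ have the same length, colors and degree, and $d'_a\leq d_a$ and $\mathsf{t}_a(w')\geq\mathsf{t}_a(w)$ for all $a$.
A set $\PB$ of words is stable for $\Lambda$ if every family of vectors
\begin{align*}
y_w\in X_wv_\Lambda+\sum_{w'>w}\FF X_{w'}v_\Lambda\qquad(w\in\PB)
\end{align*}
spans $M(\Lambda):=V_\FF(\Lambda)/\HH_+V_\FF(\Lambda)$.
\end{Def}

This makes sense by Theorem \ref{modthm} (2). We prove the following statements in \S\ref{pfS1}, \S\ref{pfS2} and \S\ref{pfS3}.
\begin{enumerate}
\item[(S1)] If $\PB$ is stable for $\Lambda$ and $p$ does not divide the level of $\Lambda$, then the vectors $Z_wv_\Lambda$ $(w\in\PB)$ span $\Omega_\Lambda$.
\item[(S2)] If $\PB$ is stable for $\Lambda$, then the set of concatenations $u\cdot pw$ $(u\in\PR,\ w\in\PB)$ is stable for $\Lambda[p]$.
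\item[(S3)] For the pairs $(\Lambda,\PC)$ of levels 2 and 3 in Theorem \ref{main}, $\PC$ is stable for $\Lambda$.
\end{enumerate}

They imply both theorems.
Indeed, $\{\emptyset\}$ is stable for $\Lambda_0$ in every type by \eqref{fock}, so in all cases we start from a stable set $\PC$.
Applying (S2) $\kappa$ times shows that the words of the monomials $Z_{\lambda,n}$ $(\lambda\in\PC[n])$ form a stable set for $\Lambda[n]$.
If $\Lambda$ has level $k\leq3$, the level $n(k+h^\vee)-h^\vee$ of $\Lambda[n]$ is prime to $p$.
So the vectors $Z_{\lambda,n}v_{\Lambda[n]}$ span $\Omega_{\Lambda[n]}$ by (S1).
By \eqref{chardil} and \eqref{basechar} (or $\chi(\Omega_{\Lambda_0})=1$),
\begin{align*}
\sum_{\lambda\in\PC[n]}q^{|\lambda|}=\frac{(q^n;q^n)^\ell_\infty}{(q;q)^\ell_\infty}\sum_{\lambda\in\PC}q^{n|\lambda|}=\chi(\Omega_{\Lambda[n]}).
\end{align*}
Hence they form a basis.

\subsection{Convention}
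We also use the order of \cite[\S6]{LW1} on plain words.
For such words of the same degree, $w'\succ w$ means that either $w'$ is shorter, or the lengths agree and $\mathsf{t}_a(w')\geq\mathsf{t}_a(w)$ for all $a$, with at least one strict inequality.
Among words without positive tails there is no infinite ascending chain.
If a segment of $w$ is replaced by a $\succ$-larger one, the whole word becomes $\succ$-larger.
If $w$ is plain and $w'>w$, then $X_{w'}$ is either zero or equal to $X_{w''}$ for a plain word $w''\succ w$.
We write $v$ for any highest weight vector.

\subsection{A proof of (S1)}\label{pfS1}
Since $p$ does not divide the level, the scalar series in \eqref{ZX} have coefficients in $\OO$ and constant term 1, and the factors $E^-$ have coefficients in $\HH$.
Comparing coefficients gives
\begin{align}\label{unitri}
Z_wv\in X_wv+\sum_{w'>w}\OO X_{w'}v+\HH_+V_\OO(\Lambda).
\end{align}
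So the $Z_wv$ $(w\in\PB)$ span $M(\Lambda)$.
By Nakayama's lemma in each degree, they generate $V_\OO(\Lambda)$ over $\HH$, and hence $V(\Lambda)$ over $U(\ga_-)$.
They lie in $\Omega_\Lambda$, so they span it by \eqref{free}.

\subsection{A proof of (S2)}\label{pfS2}
We begin with the space $S=\St/\ga_{-,\FF}\St$.

\begin{Lem}\label{stein}
The vectors $X_uv$ $(u\in\PR)$ span $S$. If $u\in\PR$ and $u'>u$, then $X_{u'}v$ lies in the span in $S$ of the $X_{u''}v$ with $u''\in\PR$ and $u''\succ u$.
\end{Lem}

\begin{proof}
By Theorem \ref{modthm} (1), $\St$ is spanned by products of homogeneous basis elements of $\gh_\FF$ applied to $v$.
Modulo shorter products, we may permute the factors.
We may then discard a product that has a factor outside $\gn_\FF$ or, again by Theorem \ref{modthm} (1), has $p$ equal factors.
In $S$, we may also discard one with a factor in $\ga_{-,\FF}$.
So each product is congruent, modulo shorter ones, to zero or to its sorted version, which lies in $\PR$.
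Sorting the modes into increasing order does not decrease any tail.
Both claims follow by induction on the length.
\end{proof}

Identify $V_\FF(\Lambda[p])$ with $\St\otimes V_\FF(\Lambda)^{[1]}$, and call the degree of $y$ the \emph{depth} of $z\otimes y^{[1]}$.
Take vectors $y_{u\cdot pw}$ as in the definition of stability, and let $W$ be the $\HH$-submodule that they generate.
We show that $W$ is the whole space.
It is enough to show this for the associated graded space $\operatorname{gr}W$, which is spanned by the components of greatest depth of the elements of $W$.

By Theorem \ref{modthm} (3), an element $\gamma(-j)\in\ga_{-,\OO}$ acts as $\gamma(-j)\otimes1$.
Also, $E^-_{-pj}(\beta)$ sends $z\otimes y^{[1]}$ to $z\otimes(E^-_{-j}(\beta)y)^{[1]}$ plus terms of smaller depth.
So $\operatorname{gr}W$ is stable under $\ga_{-,\FF}$ on the first factor and, separately, under $\HH$ on the second.
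By induction on the degree, it now suffices to show that $\operatorname{gr}W$ maps onto $S\otimes M(\Lambda)^{[1]}$.

Consider a word $u'\cdot w''\geq u\cdot pw$, where $u'$ has the length of $u$.
The charges of $u'$ are at most 1, so \eqref{frob} gives
\begin{align*}
X_{u'\cdot w''}(v\otimes v^{[1]})=\sum X_{u'}X_zv\otimes(X_{w'}v)^{[1]}.
\end{align*}
Here the sum is over the words $z,w'$ with $w''=z+pw'$, where charges and modes are added letter by letter.
In a non-zero term, $z$ has no positive tail. Therefore
\begin{align*}
p\,\mathsf{t}_a(w')\geq\mathsf{t}_a(w'')\geq p\,\mathsf{t}_a(w)\qquad\textrm{for all }a.
\end{align*}
In particular, the depth $|w'|$ is at most $|w|$.

Suppose that it equals $|w|$. Then $|w''|=p|w|$ and $|z|=0$.
It follows that $X_zv\in\FF v$, $u'\geq u$ and $w'\geq w$.
If moreover $w'=w$, then all charges of $z$ are zero, so $X_z=1$ and $w''=pw$.

Hence the component of depth $|w|$ of $y_{u\cdot pw}$ belongs to $\operatorname{gr}W$ and lies in
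\begin{align*}
X_uv\otimes y_{u,w}^{[1]}+\sum_{u'>u}X_{u'}v\otimes V_\FF(\Lambda)^{[1]}
\qquad\textrm{for some}\quad y_{u,w}\in X_wv+\sum_{w'>w}\FF X_{w'}v.
\end{align*}
For fixed $u$, the vectors $y_{u,w}$ $(w\in\PB)$ span $M(\Lambda)$, because $\PB$ is stable.
By Lemma \ref{stein} and descending induction on $u\in\PR$ with respect to $\succ$, the image of $\operatorname{gr}W$ contains every $X_uv\otimes M(\Lambda)^{[1]}$.
These subspaces span $S\otimes M(\Lambda)^{[1]}$, which proves (S2).

\subsection{A proof of (S3)}\label{pfS3}
We first eliminate the color 2. By \S\ref{d43}, modulo $\OO X_{A+B}(\beta_1)$, $\ga_{\pm,\OO}$ and $\OO\mathsf{c}$, the bracket $m[X_A(\beta_1),X_B(\beta_1)]$ equals
\begin{align*}
\big(\varepsilon(\nu^5\beta_1,\beta_1)\omega^{4A+9B}+\varepsilon(\nu^7\beta_1,\beta_1)\omega^{9A+4B}\big)X_{A+B}(\beta_2).
\end{align*}
For fixed $A+B$, the ratio of the two summands takes six values modulo $\gp$, so the coefficient is a unit for some $A$.
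By Theorem \ref{modthm} (1), $V_\FF(\Lambda)$ is thus generated from $v$ by the $X_i(\beta_1)$ and $\ga_{\pm,\FF}$.
Moving $\ga_-$ to the left and $\ga_+$ to the right, we see that the plain words of color 1 span $M(\Lambda)$.
From now on we consider only such words, and we list only their modes.

Let $T(w)$ be the $\OO$-span of the $Z_{w'}v$ with $w'\succ w$. We claim that
\begin{align}\label{str}
Z_wv\in T(w)\qquad\textrm{for every }w\notin\PC.
\end{align}
This implies (S3). Indeed, by \eqref{unitri}, the same then holds in $M(\Lambda)$ with $X$ in place of $Z$.
So the span of the words $\succ w$ in $M(\Lambda)$ is spanned by those of them in $\PC$, and $\PC$ spans $M(\Lambda)$.
Any family $(y_w)_{w\in\PC}$ is therefore obtained from this spanning set by a unitriangular change.

If the last mode of $w$ is non-negative, \eqref{str} holds because $Z_0v\in\OO v$ and $Z_iv=0$ for $i>0$.
At level 2, Theorem \ref{relthm} (1) gives \eqref{str} whenever $w$ has an odd mode or two consecutive modes $A\geq B$, since the coefficient of $Z_AZ_B$ in the relation is 1 or 2.
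This settles level 2.

At level 3 we follow \cite[\S4]{Tsu}. Call a pair $(A,B)$ \emph{reducible} if $A>B$, or if $B-A\in\{0,1\}$ and $A+B\notin3\mathbb{Z}$.
For such a pair, Theorem \ref{relthm} (2) gives
\begin{align}\label{red}
Z_AZ_B\equiv-\sum_{j\geq1}r_jZ_{A-j}Z_{B+j},\qquad r_j\in\OO.
\end{align}
For $B=A+1$, we have divided \eqref{tri} by the unit $1+\omega^{-2}=1-\omega^4$.
We have $r_1=\eta_1$ if $A=B+2$, and $r_1=\eta_1+\omega^2+\omega^{-2}=\eta_1+1$ if $A=B$.
Both values are units, because $\eta_1^2=1/3$ and $(1+\eta_1)(1-\eta_1)=2/3$.

So \eqref{str} holds if two consecutive modes of $w$ form a reducible pair.
For $\PC=\KR_a$, it also holds if the last mode is $-j$ with $0<j<a$, since $\Omega_\Lambda$ vanishes in degree $j$.
Any other $w\notin\PC$ is weakly increasing and has three consecutive modes whose extremes differ by at most 2.
As neither pair is reducible, this triple is one of those in the left column below, with $A\in3\mathbb{Z}$.
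\begin{center}
\begin{tabular}{c|c|c}
triple in $w$ & auxiliary triple & marked pair\\ \hline
$(A,A,A)$ & $(A,A+1,A-1)$ & right\\
$(A,A,A+2)$ & $(A,A+1,A+1)$ & right\\
$(A-2,A,A)$ & $(A-1,A-1,A)$ & left
\end{tabular}
\end{center}
Let $\tilde w$ be obtained from $w$ by substituting the auxiliary triple. Both of its pairs are reducible.
Applying \eqref{red} to the marked pair gives $Z_{\tilde w}v\in-r_1Z_wv+T(w)$, where $r_1$ is one of the two units above.

Now apply \eqref{red} to the other pair instead.
In each resulting triple, the pair in the marked position is strictly decreasing, and we apply \eqref{red} to it.
Apart from shorter words, the three cases yield the triples
\begin{gather*}
(A-j,\ A+1+j-j',\ A-1+j'),\qquad(A-j,\ A+1+j-j',\ A+1+j'),\\
(A-1-j',\ A-1-j+j',\ A+j)
\end{gather*}
with $j,j'\geq1$. Each is $\succ$-larger than the corresponding triple in $w$, so $Z_{\tilde w}v\in T(w)$.
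All sums are finite because they are applied to a vector.
Comparing the two computations proves \eqref{str}, and with it (S3).

\end{document}
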